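\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{On the classification and decidability of conjugacies between interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conjugacy problem for chaotic interval maps with finitely many rational branches, a class containing the tent, Bernoulli, logistic and Schr\"oder maps. As a main result, we classify the conjugacies that transport an absolutely continuous invariant measure of positive entropy. Each is either semialgebraic or built, like Ulam's example, from a piecewise affine map by rational, exponential or elliptic functions. This yields an algorithm that decides whether a piecewise analytic conjugacy exists, apart from one explicit family of inputs. In contrast, topological conjugacy in this class is undecidable. Consequences for the Perron-Frobenius operator are also given.
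\end{abstract}

\maketitle

{\it Introduction} - The statistics of a chaotic interval map $T$ are described by its absolutely continuous invariant probability measures (acips) $d\mu=\rho\,dx$. Their densities are fixed points of the Perron-Frobenius (PF) operator
\[
\mathcal{L}_T\varrho(x)=\sum_{T(x')=x}\varrho(x')/|T'(x')|.
\]
They are seldom known explicitly. The classical way to find one is to import it from a simpler map through a conjugacy, that is, a homeomorphism $\omega$ with
\begin{equation}\label{conj}
S\circ\omega=\omega\circ T .
\end{equation}
The model case is Ulam's $\omega(x)=\sin^2(\pi x/2)$, which relates the tent and logistic maps \cite{Ulam}.

The question of when two maps are conjugate goes back to Halmos \cite{Hal}. For interval maps it splits in two. One may ask for any $\omega$, or for one such that $\mu\circ\omega^{-1}$ is again an acip, as the PF problem requires. Venegeroles \cite{Ven} derived necessary conditions for conjugacies of the second kind by comparing the foldings $T_j\circ T_0^{-1}$ that relate the branches of each map. In his examples these conditions are solved by trigonometric and elliptic functions. They do not decide whether $\omega$ exists, and they leave open whether transcendental conjugacies of any other sort can occur.

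Kneading theory characterizes topological conjugacy by infinite symbol sequences \cite{MT}. Absolutely continuous conjugacies are known to be smooth in many settings \cite{SS,MdM,Dobbs}. Their actual form is known in two situations. For hyperbolic maps with full increasing M\"obius branches, Okamura \cite{Oka} showed that the conjugacy is M\"obius or singular. For maps given by a single rational formula, Ji and Xie \cite{JX}, building on Refs.~\cite{Ere,BE,Inou}, showed that a local analytic conjugacy between non-Latt\`es maps is algebraic if the dynamics is non-injective on its domain and has a repelling fixed point there. They deduced that, for a non-exceptional real rational map of positive entropy, the graph of a conjugacy preserving multipliers meets an algebraic curve in a Cantor set. The latter results do not apply when different branches have different formulas.

In this Letter we treat all chaotic piecewise rational maps, allowing critical points and discontinuities and assuming no Markov property. Theorem 1 classifies their piecewise analytic conjugacies, which include all those that transport an ergodic acip of positive entropy. Theorem 2 turns the classification into an algorithm. Theorem 3 shows that no such algorithm exists for topological conjugacy. The main new ingredient is Lemma 2, which shows that the periodicity seen in the examples of Ref.~\cite{Ven} is forced.

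\medskip
{\it Regular branches} - Let $I=(0,1)$. A map $T$ is {\it piecewise rational} if there is a finite set $C_T\subset I$ such that, on each component of $I\setminus C_T$, it is a real rational function with nonzero derivative and values in $I$. It is {\it chaotic} if it is topologically transitive and not injective on $I\setminus C_T$. Chaotic piecewise monotone maps have two known properties \cite{Parry,Shultz}.
\begin{itemize}
\item[(F1)] For every open interval $U$, finitely many of the sets $T^n(U)$ cover $I$ up to a finite set.
\item[(F2)] $T$ is conjugate to a piecewise affine map with slopes $\pm s$, where $s>1$.
\end{itemize}
By (F2), the intervals on which $T^n$ is continuous and monotone shrink uniformly as $n\to\infty$.

Let $T$ and $S$ be chaotic and piecewise rational. A conjugacy $\omega$ is required to satisfy Eq.~(\ref{conj}) outside $C=C_T\cup\omega^{-1}(C_S)$. A {\it regular branch} is the restriction of $T^n$ to an interval $V$ such that $V,\dots,T^{n-1}V$ avoid $C$. It is a rational function $R$. Likewise $S^n$ is a rational function $\tilde R$ on $\omega(V)$, and $\omega\circ R=\tilde R\circ\omega$ on $V$.

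Given an open interval $U$, (F1) splits $I$, up to a finite set, into finitely many disjoint intervals $K_i=R_i(U_i)$, with $U_i\subset U$ and $R_i$ regular. Then
\begin{equation}\label{spread}
\omega=\tilde R_i\circ\omega\circ R_i^{-1}\quad\mbox{on }K_i .
\end{equation}
So if $\omega$ is analytic on some interval, it is analytic with nonzero derivative outside a finite set. We then call it {\it piecewise analytic}. If it is algebraic on some interval, then it is {\it semialgebraic}, that is, it consists of finitely many algebraic pieces.

\smallskip
{\bf Lemma 1.} {\it For every finite $F\supset C$ there are a compact interval $W$ disjoint from $F$ and two inverses of regular branches $g_1,g_2:W\to\mathrm{int}\,W$, with disjoint images and $|g_j'|<1$.}

\smallskip
For the proof, work first in the coordinate of (F2) and fix $r$ with $s^r>2$. Let $Z_1,\dots,Z_m$ be the components of $I\setminus\bigcup_{k<r}T^{-k}F$. An open interval containing no $Z_i$ is cut at most once by this partition, so $T^r$ maps one of its pieces onto an interval at least $s^r/2$ times as long as the original. Hence every open interval has a subinterval that a regular branch maps onto some $Z_i$.

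Apply this to $m+1$ intervals with disjoint closures inside $Z_i$. Two of them lead to the same $Z_{i'}$. Following a cycle of $i\mapsto i'$, we obtain a component $Z$ and two inverse branches $Z\to Z$ whose images have disjoint compact closures in $Z$. Choose a compact interval $W\subset Z$ containing both closures in its interior.

Return to the original coordinate. The $2^n$ compositions of length $n$ of these two maps send $W$ to disjoint intervals, whose maximal length $\ell_n$ tends to $0$. Their distortion on $W$ is at most $\exp(\mathrm{const}\sum_{k<n}\ell_k)=e^{o(n)}$. Two of the images have length at most $|W|/(2^n-1)$. For large $n$, the corresponding compositions serve as $g_1$ and $g_2$. $\square$

\medskip
{\it Foldings and periodicity} - By a {\it Weierstrass function} we mean a nonconstant meromorphic function on $\mathbb C$ that is rational, rational in some $e^{\lambda z}$, or elliptic. This class is stable under invertible affine changes of $z$ and under composition on the left with nonconstant rational functions. Each member $X$ is algebraically dependent with $X'$, so its local inverses have algebraic derivatives. We use three classical theorems.
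\begin{itemize}
\item Ritt \cite{Ritt}: a nonconstant periodic meromorphic $\Phi$ with $\Phi(az)=R(\Phi(z))$, where $|a|>1$ and $R$ is rational, is a Weierstrass function.
\item Eremenko \cite{Ere}, in the form quoted in Ref.~\cite{JX}: if $\Phi$ is transcendental and meromorphic on $\mathbb C$, and $\Phi\circ f=R\circ\Phi$ with $f,R$ rational and $\deg f\ge2$, then $f$ is conjugate to a power map or to $\pm$ a Chebyshev polynomial.
\item Nevanlinna \cite{Hay}: a transcendental meromorphic function takes every value, with at most four exceptions, at infinitely many simple points.
\end{itemize}

{\bf Lemma 2.} {\it Let $\Phi$ be transcendental and meromorphic on $\mathbb C$. Suppose that $\Phi\circ A_j=R_j\circ\Phi$ for $j=1,2$, where the $R_j$ are rational and the $A_j$ are affine, with $|A_j'|>1$ and distinct fixed points. Then $\Phi$ is periodic.}

\smallskip
The folding that relates $A_1A_2$ to $A_2A_1$ is a translation by some $t\neq0$. When $R_1$ and $R_2$ commute, $t$ is itself a period, a fact used in Ref.~\cite{BGHR}. In general it gives only an algebraic relation, of a kind related to those studied in Ref.~\cite{Pak}. We exploit it by rescaling along a homoclinic orbit, in the spirit of Ref.~\cite{EvS}.

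For the proof, note that $\Phi\circ A_1A_2$ and $\Phi\circ A_2A_1$ are both rational in $\Phi$. Hence there is a nonzero polynomial $P$ with
\begin{equation}\label{rel}
P(\Phi(z),\Phi(z+t))\equiv0 .
\end{equation}
The fixed points of $A_2A_1^k$ converge to that of $A_1$ and differ from it, so $\Phi$ takes infinitely many values at them. We can therefore choose $A=A_2A_1^k$ whose fixed point $z_0$ is not a pole, satisfies $\Phi'(z_0)\ne0$, and is such that $\Phi(z_0)$ has infinitely many simple preimages. After a translation, $z_0=0$ and $\Phi(az)=R(\Phi(z))$, with $|a|>1$ and $R$ rational.

Let $\zeta$ be any simple preimage of $\Phi(0)$. Let $\sigma$ be the local biholomorphism with $\sigma(\zeta)=0$ and $\Phi\circ\sigma=\Phi$, and put $c=\sigma'(\zeta)$. The maps
\[
\sigma_n(v)=a^n\sigma(\zeta+v/a^n)
\]
are defined on discs that exhaust $\mathbb C$, and converge locally uniformly to $cv$. Moreover,
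\[
\Phi(\sigma_n(v))=R^n(\Phi(\zeta+v/a^n))=\Phi(a^n\zeta+v).
\]
Put $\tau_n(z)=\sigma_n(\sigma_n^{-1}(z)+t)$. Then $\tau_n\to z+ct$ locally uniformly, and Eq.~(\ref{rel}) gives $P(\Phi,\Phi\circ\tau_n)=0$.

Take a disc $D$ free of poles such that $\Phi$ is holomorphic and injective near the closure of $D+ct$. The equation $P(\Phi,w)=0$ has only finitely many holomorphic solutions $w$ on $D$. The convergent sequence $\Phi\circ\tau_n$ thus equals its limit for large $n$, and so $\tau_n(z)=z+ct$. By analytic continuation, $\sigma_n(v+t)=\sigma_n(v)+ct$. At $v=0$ this reads $\sigma(\zeta+t/a^n)=ct/a^n$ for all large $n$. Hence $\sigma(z)=c(z-\zeta)$.

There are infinitely many choices of $\zeta$, so the group of affine maps preserving $\Phi$ is infinite. If it contained no nontrivial translation, it would be abelian and would fix a point. Its slopes would then satisfy $c^l=1$, where $l\ne0$ is any exponent occurring in the Laurent series of $\Phi$ at that point. The group would be finite, a contradiction. $\square$

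\smallskip
{\bf Proposition.} {\it Let $\omega$ be nonconstant and holomorphic on a connected open set $\Omega\subset\mathbb C$, and let $T_1,T_2,S_1,S_2$ be rational functions. Suppose that $p_1\neq p_2$ lie in $\Omega$, that $p_j$ is a repelling fixed point of $T_j$, and that $\omega\circ T_j=S_j\circ\omega$ near $p_j$. If $\omega$ is not algebraic, there are Weierstrass functions $X,Y$ such that every point of $\Omega$, with at most one exception, is $X(z_0)$ for some $z_0$ near which $\omega\circ X=Y$.}

\smallskip
One fixed point would not suffice, since any two repelling germs with equal multipliers are conjugate.

The proof starts from a construction of Inou \cite{Inou}. Let $\Sigma$ be the Riemann surface of the complete analytic continuation of $\omega$, poles and branch points included. Its points are irreducible germs of curves in $\mathbb P^1\times\mathbb P^1$, and it carries the two coordinate functions $x,y$. The finite map $(T_j,S_j)$ sends irreducible germs to irreducible germs and preserves the germ of the graph at $p_j$. It therefore induces a holomorphic map $f_j:\Sigma\to\Sigma$ with finite fibers, such that
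\[
x\circ f_j=T_j\circ x,\qquad y\circ f_j=S_j\circ y .
\]
Over $\Omega$ the function $x$ is a coordinate on the graph, so $f_1$ and $f_2$ have distinct repelling fixed points.

By the Schwarz-Pick lemma, $\Sigma$ is not hyperbolic. It is not compact, because $\omega$ is not algebraic. Thus $\Sigma$ is $\mathbb C$ or $\mathbb C^*$, and $x,y$ are not both rational. By Picard's theorem the $f_j$ are rational. There are three cases.
\begin{itemize}
\item $\Sigma=\mathbb C^*$. Then $f_1(w)=bw^k$ with $|k|\ge2$. Put $\psi=\exp$.
\item $\Sigma=\mathbb C$ and some $f_j$ has degree at least two. By Eremenko's theorem, in a suitable affine coordinate $f_j$ is a power map or $\pm$ a Chebyshev polynomial. Put $\psi=\exp$ or $\psi=\cos$ accordingly.
\item $\Sigma=\mathbb C$ and both $f_j$ are affine. Put $\psi=\mathrm{id}$.
\end{itemize}
In each case $\psi:\mathbb C\to\Sigma$ omits at most one point, and $f_j\circ\psi=\psi\circ A$ for some $j$ and some affine $A$ with $|A'|>1$. So $X=x\circ\psi$ and $Y=y\circ\psi$ satisfy $X\circ A=T_j\circ X$ and $Y\circ A=S_j\circ Y$. They are periodic in the first two cases. In the third, each is rational or periodic by Lemma 2. Ritt's theorem completes the proof. $\square$

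\medskip
{\it Topological conjugacy} - We can now state the main result.

\smallskip
{\bf Theorem 1.} {\it Let $\omega$ be a conjugacy between chaotic piecewise rational maps $T$ and $S$.

(a) If $\omega$ is analytic on some interval, exactly one of the following holds.
\begin{itemize}
\item[(A)] $\omega$ is semialgebraic.
\item[(U)] $\omega$ is algebraic on no interval, and $\omega=\chi\circ\varphi^{-1}$, where $\varphi$ and $\chi$ conjugate one piecewise affine map $L$ to $T$ and to $S$. Each of $\varphi,\chi$ consists of finitely many restrictions of Weierstrass functions.
\end{itemize}

(b) In case (U), every periodic orbit of $T$ avoiding $C_T$ has a multiplier whose square is an integer, and likewise for $S$. Also, $T$ and $S$ are not both piecewise M\"obius.

(c) Let $\mu$ be an ergodic acip of $T$ with positive entropy. Then $\mu\circ\omega^{-1}$ is absolutely continuous in cases (A) and (U), and singular for every other conjugacy.}

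\smallskip
For the proof of (a), suppose that $\omega$ is piecewise analytic but not semialgebraic. By Eq.~(\ref{spread}) it is algebraic on no interval. This has the following consequence.
\begin{itemize}
\item[($*$)] If $\alpha=\beta\circ\omega$ on an interval, with $\alpha,\beta$ algebraic, then $\alpha$ is constant.
\end{itemize}
Indeed, otherwise $\omega=\beta^{-1}\circ\alpha$ locally.

Apply Lemma 1, with $F$ containing the points where $\omega$ is not a local analytic diffeomorphism. The fixed points of $g_1,g_2$ are distinct repelling fixed points of two regular branches, and $\omega$ is holomorphic near $W$. By the Proposition, $\omega=Y\circ X^{-1}$ near the closure of some interval $U\subset W$, where $X^{-1}$ is a holomorphic local inverse. The functions $\eta_0=(X^{-1})'$ and $\xi_0=(Y^{-1})'$ are algebraic, and $\eta_0=(\xi_0\circ\omega)\,\omega'$. As $\omega'$ is real, $\eta_0/\bar\eta_0=(\xi_0/\bar\xi_0)\circ\omega$ on $U$. By ($*$), $\eta_0$ has constant argument. After an affine change of $z$, we may thus assume that $X^{-1}$ is real on $U$.

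Take $K_i=R_i(U_i)$ as in Eq.~(\ref{spread}), and define
\[
\eta=|(X^{-1}\circ R_i^{-1})'|\ \mbox{ on }K_i,\qquad
\xi=|(Y^{-1}\circ\tilde R_i^{-1})'|\ \mbox{ on }\omega(K_i).
\]
These functions are positive, integrable and semialgebraic, and $\eta=(\xi\circ\omega)|\omega'|$. Put
\[
\theta(x)=\int_0^x\eta,\qquad \varphi=\theta^{-1},\qquad \chi=\omega\circ\varphi,\qquad L=\theta\circ T\circ\varphi .
\]
On $\theta(K_i)$ we have $\varphi(z)=R_i(X(\pm z+c_i))$ and $\chi(z)=\tilde R_i(Y(\pm z+c_i))$, which are Weierstrass functions. Finally, with $y=\omega(x)$,
\begin{equation}\label{slope}
|L'(\theta(x))|=\frac{\eta(Tx)\,|T'(x)|}{\eta(x)}=\frac{\xi(Sy)\,|S'(y)|}{\xi(y)}
\end{equation}
outside a finite set. By ($*$), this quantity is constant on each of finitely many intervals. Thus $L$ is piecewise affine, which proves (a).

For (b), let $p$ have period $n$ and multiplier $\lambda$. On a small right neighborhood of $\theta(p)$, the map $L^{2n}$ is an affine map $A$ of slope $a>0$. There $\varphi$ and $\chi$ are Weierstrass functions with $\varphi\circ A=R\circ\varphi$ and $\chi\circ A=\tilde R\circ\chi$, where $R$ and $\tilde R$ are the rational expressions of $T^{2n}$ and $S^{2n}$. These identities extend to $\mathbb C$.

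Since $\omega$ is not algebraic, one of the two functions has a nontrivial discrete group of periods $\Lambda$. The identities give $a\Lambda\subset\Lambda$, so the real number $a$ is an integer. Then $\lambda^2=a^e$ is an integer too, where $e$ is the local degree of $\varphi$ at $\theta(p)$. If $R$ and $\tilde R$ are M\"obius, then also $a^{-1}\Lambda\subset\Lambda$, so $\lambda^2=1$. This is impossible at the repelling orbits supplied by Lemma 1.

For (c), put $\nu=\mu\circ\omega^{-1}$. If $\omega$ is piecewise analytic, $\nu$ is absolutely continuous. In general the absolutely continuous and singular parts of $\nu$ are invariant, so one of them vanishes by ergodicity. It remains to show that $\omega$ is analytic on some interval when $\nu$ is absolutely continuous. The argument follows the methods of Refs.~\cite{Led,Kel,Dobbs}, and we give it in full to cover discontinuities.

Let $I_1,\dots,I_k$ be the components of $I\setminus C$. They form a one-sided generator by (F2). Rokhlin's formula \cite{PU} gives the entropy as $h=\int\log J\,d\mu$, with $J=|T'|\,(\rho\circ T)/\rho\ge1$. The function $\log J-\log|T'|$ is a measurable coboundary and is bounded below, so it is integrable with integral zero. Hence $\log|T'|$ is integrable, with integral $h>0$. Consider now a typical backward orbit $(x_{-n})_{n\ge0}$ in the natural extension. We make two observations.

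{\it First, the inverse branches along this orbit are regular on a common interval about $x_0$.} Let $Q_n$ be the cylinder of length $n$ containing $x_{-n}$. Then $T^{n+1}Q_{n+1}=T^nQ_n$ unless $Q_n$ contains an endpoint of some $T(I_j)$. At most $2k$ cylinders of each length do so. The probability that $Q_n$ is one of them and has measure at most $e^{-nh/2}$ is at most $2ke^{-nh/2}$, which is summable. By the Shannon-McMillan-Breiman theorem, $\mu(Q_n)\le e^{-nh/2}$ for large $n$. By the Borel-Cantelli lemma, the nested open intervals $T^nQ_n\ni x_0$ therefore stabilize.

{\it Second, these inverse branches are univalent on a common complex disc.} The branches of $T$ are holomorphic near the closures of their intervals. So there is $K$ with the following property. If $d=|T'(x)|$ and $r\le d^2/K$, the local inverse is univalent on the disc of radius $r$ about $T(x)$, with derivative at most $d^{-1}(1+Kr/d^2)$. Put $d_n=|T'(x_{-n})|$ and $r_n=2r/(d_1\cdots d_n)$. Birkhoff's theorem gives $n^{-1}\log(d_1\cdots d_n)\to h$ and $n^{-1}\log d_n\to0$. Hence $\sum_n Kr_n/d_{n+1}^2\le\log2$ for small $r$. By induction, the $n$th inverse branch is univalent on the disc of radius $r$ about $x_0$ and maps it into the disc of radius $r_n$ about $x_{-n}$.

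The second observation applies equally to $S$ and $\nu$. Fix $r>0$ for which all these statements hold with radius $r$ on a set of positive measure. The image under $\omega$ of $\{\omega'=0\}$ is Lebesgue null, so $\omega'$ exists and is nonzero $\mu$-almost everywhere. By recurrence, we can choose such a point $x$ and infinitely many times $n$ at which a lift of its orbit visits that set.

Let $G_n$ and $\tilde G_n$ be the inverse branches sending $x_n=T^nx$ to $x$ and $\omega(x_n)$ to $\omega(x)$. On a real interval of fixed size about $x_n$ we have $\tilde G_n\circ\omega=\omega\circ G_n$, and $G_n\to x$ uniformly by (F2). Thus
\[
\tilde G_n(\omega(u))-\omega(x)=(\omega'(x)+o(1))\,(G_n(u)-x).
\]
Divide $G_n-x$ and $\tilde G_n-\omega(x)$ by their derivatives at the centers of their discs. By Koebe's theorem, along a subsequence with $x_n\to x_*$ they converge to univalent functions $G$ and $\tilde G$. Evaluating at one point $u\neq x_*$ shows that the ratio of the normalizing factors has a finite nonzero limit. So $\tilde G\circ\omega=cG$ near $x_*$ for a constant $c$, and $\omega$ is analytic there. $\square$

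\smallskip
Both alternatives occur. If $B$ is a polynomial homeomorphism of $I$, it conjugates $T=R\circ B$ to $S=B\circ R$, which gives case (A). Taking for $L$ the tent map, the functions $z$, $\sin^2(\pi z/2)$ and $\mathrm{sn}^2(Kz,\kappa)$ give the tent, logistic and Schr\"oder maps of Ref.~\cite{Ven}. Any two of these three maps are related as in case (U).

Part (b) explains why such examples are scarce. For instance, the skew tent map with slopes $3$ and $-3/2$ has a fixed point with multiplier $-3/2$. So it has no analogue of Ulam's example: every conjugacy from it to a piecewise rational map is semialgebraic or singular.

\medskip
{\it Deciding conjugacy} - Call $T$ {\it Markov} if there is a finite set $P\supset C_T$ such that $T$ maps each component of $I\setminus P$ onto a union of components, up to points of $P$.

\smallskip
{\bf Theorem 2.} {\it There is an algorithm which, given two chaotic piecewise rational maps with real algebraic coefficients and partition points, determines whether they have a piecewise analytic conjugacy. It never gives a wrong answer. It halts except possibly when both maps are non-Markov and are related as in case (U). In particular, it halts in each of the following situations:
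\begin{itemize}
\item one of the maps is Markov;
\item one of them has a periodic orbit, avoiding its partition points, whose squared multiplier is not an integer;
\item both are piecewise M\"obius.
\end{itemize}}

When $T$ has an ergodic acip of positive entropy, Theorem 1(c) shows that this is exactly the question of whether some conjugacy carries it to an acip.

For the proof, extend $T$ to those points of $C_T$ where it extends as a local homeomorphism. Let $D_T$ be the set of remaining points, and do the same for $S$. The algorithm runs a positive and a negative search in parallel.

{\it Positive search.} For $N=1,2,\dots$ we test two statements. Complexity refers to the number and the degrees of the defining polynomials.
\begin{itemize}
\item[(i)] There is a semialgebraic conjugacy of complexity at most $N$.
\item[(ii)] There are two partitions of $I$ into at most $N$ intervals, $(Z_i)$ and $(\tilde Z_i)$, each labeled monotonically. The maps $T|Z_i$ and $S|\tilde Z_i$ are continuous and monotone in the same sense, and their images are unions of partition intervals with the same labels. Moreover, there are positive integrable semialgebraic functions $\eta,\xi$ of complexity at most $N$, and constants $s_{ij}$, such that outside at most $N$ points
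\[
(\eta\circ T)|T'|=s_{ij}\eta\ \mbox{ on }Z_i\cap T^{-1}Z_j,\qquad
(\xi\circ S)|S'|=s_{ij}\xi\ \mbox{ on }\tilde Z_i\cap S^{-1}\tilde Z_j .
\]
\end{itemize}
A positive semialgebraic $\eta$ is integrable exactly when $|x-c|\,\eta(x)\to0$ as $x\to c$, for every $c\in[0,1]$. So both statements are first order, and Tarski's procedure decides them \cite{BCR}.

If (ii) holds, matching the cylinders defines a conjugacy $\omega$, by (F2). The vectors $(\int_{Z_i}\eta)$ and $(\int_{\tilde Z_i}\xi)$ are positive eigenvectors of the same irreducible matrix, whose entries are $1/s_{ij}$ on allowed transitions and $0$ elsewhere. They are therefore proportional. It follows that $\int_Z\eta=c\int_{\omega(Z)}\xi$ for all cylinders $Z$, hence for all intervals. So $\omega$ is piecewise analytic, and a positive answer is correct.

In case (A), statement (i) eventually holds. Suppose instead that (U) holds and that $T$ is Markov, with intervals $Z_i$. By transitivity and (F2), each $Z_i$ is the image of a subinterval of $U$ under a single branch of an iterate of $T$ avoiding $P$. In the proof of Theorem 1(a), take the $R_i$ to be restrictions of these branches. Then $\eta$ is analytic on each $Z_i$. The piecewise constant ratio (\ref{slope}) is thus continuous, hence constant, on $Z_i\cap T^{-1}Z_j$. So (ii) eventually holds, with $\tilde Z_i=\omega(Z_i)$. The case where $S$ is Markov is symmetric.

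{\it Negative search.} We try to rule out each of the two orientations of $\omega$. Let $D_T^n$ be the finite set of algebraic points that reach $D_T$ in at most $n$ steps. The union $D_T^\infty$ is dense by (F2). A conjugacy of the given orientation exists exactly when the following holds for every $n$: the bijection $D_T^n\to D_S^n$ of that orientation exists, extends the previous one, and satisfies Eq.~(\ref{conj}) off $D_T$. The conjugacy is then the continuous extension of these bijections. We check these conditions one at a time, and a failure rules out the orientation.

In parallel we run a second test, which matters only if $\omega$ exists. In that case $\omega$ is known exactly on $D_T^\infty$. Enumerate intervals with endpoints in $D_T^\infty$, together with their inverse branches, until $W,g_1,g_2$ as in Lemma 1 are found. They exist because $W$ may be shrunk slightly. They can be recognized because all the intervals involved have endpoints in $D_T^\infty$. Let $p$ be the fixed point of $g_1$, and $q$ that of the corresponding inverse branch $\tilde g_1$ for $S$.

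If $\omega$ is piecewise analytic, it is a local analytic diffeomorphism at one of the infinitely many points $g_1^k g_2(p)$, and hence at $p$. Then $g_1'(p)=\tilde g_1'(q)$. Calling this number $\lambda$, the Koenigs functions
\[
H=\lim_{n}\lambda^{-n}(g_1^n-p),\qquad \tilde H=\lim_n\lambda^{-n}(\tilde g_1^n-q)
\]
satisfy $\tilde H\circ\omega=\omega'(p)H$ on $W$. Conversely, equality of the two multipliers and proportionality of $\tilde H\circ\omega$ and $H$ make $\omega$ analytic near $p$.

The first condition compares two algebraic numbers. The second says that the computable numbers
\[
\tilde H(\omega u)H(v)-\tilde H(\omega v)H(u),\qquad u,v\in W\cap D_T^\infty,
\]
all vanish. A violation of either is detected in finite time. Thus the negative search halts exactly when there is no piecewise analytic conjugacy. The three listed situations follow from Theorem 1(b). $\square$

\smallskip
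The excluded inputs involve a question of transcendence. For algebraic $a,b$ with $1<a<\sqrt b$, let $T_{a,b}$ send $x\in[1,b)$ to the number $ax^2/b^k$, $k\in\mathbb Z$, that lies in $[1,b)$. In the coordinate $z=\log x/\log b$ it becomes $2z+\alpha \bmod 1$, with $\alpha=\log a/\log b<1/2$. A piecewise analytic conjugacy between two such maps preserves their unique acip $dz$, so it is an isometry in $z$. Hence $T_{a,b}$ and $T_{c,d}$ admit one exactly when $\log a\log d=\log b\log c$. An algorithm halting on all inputs would have to decide this identity, which is the subject of the four exponentials conjecture.

Without regularity of $\omega$, no algorithm is possible.

\smallskip
{\bf Theorem 3.} {\it Topological conjugacy is undecidable, and in fact $\Pi^0_1$-complete, for continuous, topologically exact, piecewise rational maps of $[0,1]$ with rational coefficients and partition points. This holds even if all branches have degree at most two and both maps have a fixed point, outside their partitions, whose squared multiplier is not an integer.}

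\smallskip
The first test of the negative search gives the upper bound $\Pi^0_1$. For the lower bound we adapt the simulation used in Ref.~\cite{KPS} for the reachability problem.

Following Conway \cite{Con}, encode a two-counter machine in state $q$ with counters $c_1,c_2$ by $n=N\pi_q2^{c_1}3^{c_2}$. Here the $\pi_q>3$ are distinct primes, and $N$ is any integer coprime to $m=6\prod_q\pi_q$. A step of the machine multiplies $n$ by a positive rational $a_r$ that depends only on the residue $r$ of $n$ modulo $m$. Halting means that $r$ lies in a given set $E$. Put $a_r=1$ for unused residues.

We define $T$ and $S$ on $[0,\infty]$. The coordinate $y/(1+y)$ transfers them to $[0,1]$. Both maps equal $y-m$ for $y\ge m$, and both send $0,1,\dots,m-1$ and $\infty$ to $\infty$. For $0\le r<m$ and $0<t\le\delta$, put
\[
T(r+t)=S(r+t)=\frac{a_r}{t}+\frac{t}{a_r}\quad(r\notin E),\qquad
T(r+t)=\frac mt,\quad S(r+t)=\frac{2m}t\quad(r\in E).
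\]
The rational $\delta<1/4$ is chosen so small that these functions have slope at most $-4$ and values at least $4$. Take $N>\max(8,1/\delta)$. Let $n_0$ encode the initial configuration, and put $y_0=n_0+1/n_0$. The remaining pieces are as follows.
\begin{itemize}
\item From $r+\delta$, both maps decrease affinely to $0$. They reach it at $r+1/2$ if $r<m-1$, and at $m$ if $r=m-1$.
\item On $[r+1/2,r+1]$, for $1\le r\le m-2$, both equal $(2y-2r-1)/(r+1-y)$.
\item On $[1/2,3/4]$, both equal the symmetric tent of height $y_0$.
\item On $[3/4,1]$, both equal $(2y-3/2)/(1-y)$.
\end{itemize}
The maps are continuous, have the same laps with the same images, and have slopes of modulus at least $4$ on $(0,m)$. Every turning point except $c=5/8$ is sent to $0$ or $\infty$. The rising side of the tent contains a fixed point whose multiplier $8y_0$ is rational but not an integer.

Both maps are exact. Indeed, suppose that an image of a nondegenerate compact interval contains $0$, $\infty$, or a turning point other than $c$. Then a later image contains a neighborhood of $\infty$, and the translation $y-m$ enlarges it to $[0,\infty]$. Otherwise the images return to $(0,m)$ infinitely often. They at least double in length at each visit without ever containing an integer, which is impossible.

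The orbit of $y_0$ simulates the machine. The point $n+1/n$ is translated to $r+1/n$. If $r\notin E$, it is then sent to $n'+1/n'$, where $n'=a_rn$.

Suppose that the machine halts. Then $T$ sends the last point $r+1/n$ to $mn$, while $S$ sends it to $2mn$. So the two orbits of $c$ first reach $\infty$ at different times. A conjugacy would fix $\infty$, the only fixed endpoint, and also $c$, the only turning point not sent to an endpoint. Hence there is none.

Suppose that the machine does not halt. Then $T=S$ on the set $P$ formed by the forward orbits of the endpoints and the turning points. Put $h_0=\mathrm{id}$, and $h_{k+1}=(S|Z)^{-1}\circ h_k\circ T$ on each lap $Z$. By induction, $h_k$ is an increasing homeomorphism that fixes $P$ pointwise, maps $T^{-k}P$ onto $S^{-k}P$, and agrees with $h_{k+1}$ on $T^{-k}P$. The unions of these sets are dense by exactness, so $h_k$ converges to a conjugacy. Thus $T$ and $S$ are conjugate exactly when the machine does not halt. $\square$

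\medskip
{\it Eigenfunctions of the PF operator} - Ref.~\cite{Ven} transports eigenfunctions by the rule $u\mapsto u\circ\omega^{-1}$ for their antiderivatives. Theorem 1 gives the exact range of this rule. In cases (A) and (U), the map $\varrho\mapsto(\varrho\circ\omega^{-1})|(\omega^{-1})'|$ is an isometry of $L^1$ that intertwines $\mathcal L_T$ and $\mathcal L_S$. For any other conjugacy the rule already fails for the density of an ergodic acip of positive entropy, whose image is singular.

If (U) holds and $T$ is Markov, the eigenfunctions of polynomial type are explicit. Choose $\eta$ as in the proof of Theorem 2, and write $L(z)=a_{ij}z+b_{ij}$ on $\theta(Z_i\cap T^{-1}Z_j)$. Equation (\ref{slope}) gives
\[
\mathcal L_T\big(\eta\,\theta^l\,1_{Z_i}\big)=\eta\sum_{j:\,Z_j\subset T(Z_i)}\frac{1}{|a_{ij}|}\Big(\frac{\theta-b_{ij}}{a_{ij}}\Big)^l 1_{Z_j}.
\]
So $\mathcal L_T$ acts in block triangular form on the products of $\eta$ with piecewise polynomials in $\theta$. Its eigenvalues there are those of the finite matrices $M_l=(|a_{ij}|^{-1}a_{ij}^{-l})$, $l\ge0$, with zeros at forbidden transitions. The irreducible matrix $M_0$ has the positive fixed vector $(\int_{Z_i}\eta)$. Hence $T$, and with it $S$, has a semialgebraic invariant density. When $L$ is the tent map, the nonzero eigenvalues are $1,4^{-1},4^{-2},\dots$, as in Ref.~\cite{Ven}.

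\medskip
{\it Concluding remarks} - For piecewise rational maps, the two forms of the conjugacy problem have opposite answers. Conjugacies that transport an ergodic acip of positive entropy are algebraic or of Ulam's type, and their existence is decidable outside the family singled out in Theorem 2. Topological conjugacy is undecidable, even among maps for which that algorithm always halts.

Three questions are not settled here. The first is whether the algorithm can be completed for non-Markov pairs in case (U). The second is whether Theorem 3 holds for uniformly expanding maps, since our examples have a neutral fixed point. The third is whether Theorem 1 extends to algebraic branches, for which the self-maps of $\Sigma$ become correspondences.

\end{document}
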